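\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ser}{\mathrm{ser}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Dichotomy for Credit Sharing in Data Exchange Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a data exchange economy, agents trade parts of their datasets without payments, and a sharing rule credits each donor for the utility that her data creates. An exchange should be \emph{reciprocal} (everyone receives as much as she is credited with) and \emph{core-stable} (no coalition prefers to trade on its own). Such exchanges always exist. However, finding one is PPAD-hard under the Shapley share, and the known efficient algorithm needs datasets to be substitutes and relies on a central server.

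We classify all sharing rules that satisfy Shapley's axioms on fractional bundles, and show that \emph{exactly one} of them is tractable: the serial rule of Friedman and Moulin. Under this rule, a decentralized protocol reaches an exactly core-stable, $\eps$-reciprocal exchange in polynomially many steps for \emph{all} monotone utilities with bounded derivatives, including complementary ones. The protocol is fair after every step, never takes data back, and never asks an agent to evaluate data that she does not hold. Under \emph{every other} rule, the problem is PPAD-hard and requires exponentially many queries, even for randomized algorithms. Moreover, no deterministic protocol that obeys the last two restrictions can solve it, even for three agents with submodular utilities.
\end{abstract}

\section{Introduction}

Hospitals, laboratories and firms can often improve their models by using one another's data, even when they may not buy or sell it. Akrami, Chaudhury, Garg and Murhekar~\cite{ACGM} proposed a model for such trades. They proved that a fair and stable exchange exists for all continuous monotone utilities and for essentially any way of crediting donors. They left open when such an exchange can be computed, and whether agents can reach it by themselves, without a trusted server.

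Akrami and Chaudhury~\cite{AC} recently answered the first question for the Shapley share. There is a fully polynomial approximation scheme when utilities are submodular, and the problem is PPAD-hard when they are supermodular. This suggests that complementary datasets are an inherent obstacle. Their algorithm also leaves the second question open, since it starts from full sharing and then reduces it. Only a server can do that. An agent cannot in general judge data before seeing it, and once she has seen it she cannot return it. This is Arrow's information paradox~\cite{Arrow}.

Utilities are given by the application, but the sharing rule is chosen by whoever designs the exchange. We show that this choice decides both questions.

\subsection{Model Description}

\paragraph{The Exchange Economy.} There is a set $\N$ of $n$ agents, each with a dataset. In an exchange $\x\in[0,1]^{n\times n}$, agent $j$ receives a fraction $x_{ij}$ of the dataset of $i$. Her bundle is $\x_j=(x_{1j},\dots,x_{nj})$, and her utility $u_j(\x_j)$ is split into shares $\psi_{ij}(\x_j)$, one for each donor $i$.

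\paragraph{Desiderata for the Exchange.} An exchange is \emph{reciprocal} if the utility of each agent equals the sum of the shares credited to her. It is \emph{core-stable} if no coalition can make all its members better off using only their own data. A deviation does not have to be reciprocal.

\paragraph{Sharing Rules.} For all-or-nothing contributions, linearity, symmetry, efficiency and the null-player property single out the Shapley value~\cite{Shapley}. For fractional contributions, these axioms together with non-negativity leave infinitely many rules. We call them \emph{values} (Definition~\ref{def:value}).

The \emph{Shapley share} is one value. It imagines that the donors deliver their whole contributions one after another, in random order. The \emph{serial share} of Friedman and Moulin~\cite{FM} is another. It imagines that all donors deliver at the same pace, and credits marginal gains as they accrue:
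\begin{equation}\label{eq:serial}
\psi^{\ser}_{ij}(\x_j)=\int_0^{x_{ij}}\partial_i u_j(t\one\wedge \x_j)\,dt ,
\end{equation}
where $\wedge$ is the coordinatewise minimum. Further values arise by cutting the datasets into batches and applying the Shapley value batch by batch, or by mixing rules.

For multilinear utilities, the serial and Shapley shares agree on all-or-nothing bundles, by Owen's formula~\cite{Owen}. They differ in whether past credit can be revised. Let $u(z_1,z_2)=z_1z_2$, and consider the bundle $(\frac12,s)$ with $s\ge\frac12$. The Shapley share of the first donor is $s/4$, which changes when the second donor gives more. Her serial share is $1/8$ for every such $s$.

\paragraph{Main Question.} Which values make fair and stable exchange computable for all monotone utilities, and which allow the agents to reach it on their own?

\subsection{Our Contributions}

Call a protocol \emph{blind} if it starts from no sharing, only ever increases the fractions $x_{ij}$, and uses the utility of an agent only on data that she already holds. Let $L$ bound the first and mixed second derivatives of the utilities, which take values in $[0,1]$.

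\begin{theorem}\label{thm:main}
Let credit be assigned by a value $\Phi$.
\begin{enumerate}[label=(\arabic*)]
\item If $\Phi$ is the serial value, then for all monotone utilities a decentralized blind protocol finds an exactly core-stable, $\eps$-reciprocal exchange with $O(n^5L/\eps)$ utility evaluations and arithmetic operations.
\item If $\Phi$ is any other value, then the following hold for the problem of finding an $\eps$-core-stable, $\eps$-reciprocal exchange.
\begin{enumerate}[label=(\alph*)]
\item For some constant $\eps>0$, no deterministic blind protocol solves it, even for three agents with submodular utilities.
\item It is PPAD-hard for constant $L$ and $\eps=1/\poly(n)$.
\item For constant $L$ and $\eps=1/\poly(n)$, a randomized algorithm needs $2^{n^{1/4}}$ queries to the utilities and the approximate shares.
\end{enumerate}
\end{enumerate}
\end{theorem}

To our knowledge, part~(1) is the first efficient algorithm in this model that needs neither substitutability nor a server. Each agent keeps a balance. An agent who is not too far in debt draws one more slice from everyone who is still present, and she leaves when she has drawn all slices. This answers the three questions on decentralization in~\cite{ACGM}: how agents assess data, what they communicate, and which dynamics converge.

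Part~(2) shows that no other value will do, however close it is to the serial one. For the Shapley share, (b) is known, and holds even for supermodular utilities~\cite{AC}. Statements (a) and (c) are unconditional, and appear to be new for the Shapley share as well. By (c), allowing agents to retract data or to randomize does not lead to fast dynamics either.

The lower bounds use only the axioms, since a general value has no formula. We first show that every non-serial value has an \emph{inversion}: a late part of one dataset changes the credit for an early part of another. We then turn an inversion into an amplifier. This is a three-donor term in which one donor earns some credit and thereby takes strictly more credit from another. Chains of amplifiers can simulate arbitrary circuits.

\subsection{Related Work}

\paragraph{Data Exchange.} We use the model of~\cite{ACGM}. Our stability argument is the one behind their acyclic exchange graphs and behind top trading cycles~\cite{SS}. The closest work is~\cite{AC}. Star-shaped economies in which blocking pairs fix the credit of every leaf appear there, and Lemma~\ref{lem:star} builds on that device. Their encoding relies on the equal split of a product term under the Shapley share, which a general value does not provide. Bhaskara et al.~\cite{BGIKMS} study lotteries with balanced deviations. Other models add sharing costs~\cite{SKSC} or strategic data collection~\cite{HPY}.

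\paragraph{Cost Sharing and Gradual Exchange.} Serial cost sharing is due to Moulin and Shenker~\cite{MS}. Friedman and Moulin~\cite{FM} introduced the rule~\eqref{eq:serial} and characterized it by normative axioms. Theorem~\ref{thm:main} characterizes it by computation. Releasing a secret in small pieces is a classical idea in cryptography~\cite{Blum}, and our protocol also resembles the eating procedure of~\cite{BM}.

\paragraph{Fixed-Point Lower Bounds.} We reduce from Pure-Circuit~\cite{DFHM}, and from the randomized version~\cite{Bab} of the query lower bound of~\cite{HPV}. Bernasconi et al.~\cite{BCCH} added oracle gates to Pure-Circuit, and our oracle nodes follow theirs. We also use the averaging technique of~\cite{DGP,CDT}.

\section{Preliminaries}

\subsection{Reciprocity and core-stability}

Each utility $u_j:[0,1]^n\to[0,1]$ is continuous and non-decreasing, with $u_j(\zero)=0$. As in~\cite{ACGM}, \emph{share functions} are continuous and satisfy three conditions: $\psi_{ij}$ is non-decreasing in $x_{ij}$, it vanishes when $x_{ij}=0$, and $\sum_i\psi_{ij}=u_j$. The \emph{surplus} of agent $i$ is
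\[
\Delta_i(\x)=\sum_j\psi_{ij}(\x_j)-u_i(\x_i).
\]
An exchange is \emph{$\eps$-reciprocal} if $|\Delta_i(\x)|\le\eps$ for all $i$. It is \emph{$\eps$-core-stable} if every non-empty $S\subseteq\N$ contains an agent $j$ with $u_j(\x_j)\ge u_j(\one_S)-\eps$, where $\one_S$ is the indicator vector of $S$. By monotonicity, this says that no coalition can improve all its members by more than $\eps$. An \emph{$\eps$-solution} is an exchange with both properties.

\subsection{Values}

Let $\V$ be the linear span of the products $\prod_{k\in S}\varphi_k(z_k)$, where $S\subset\mathbb N$ is finite and each $\varphi_k$ is a continuous piecewise polynomial on $[0,1]$. For $v\in\V$, the derivative $\partial_kv$ exists whenever $z_k$ avoids a finite set, and it is Lipschitz in the other variables. Inequalities between derivatives are understood to hold wherever the derivatives exist. The \emph{truncation} of $v$ at a bundle $\x$ is $v^{\x}(\z)=v(\z\wedge\x)$, which is again in $\V$.

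\begin{definition}[Value]\label{def:value}
A \emph{value} is a family $\Phi=(\Phi_k)_{k\in\mathbb N}$ of linear functionals on $\V$ that satisfies:
\begin{enumerate}[label=(\roman*),nosep]
\item (Positivity) $\Phi_k(v)\ge0$ if $v$ is non-decreasing in $z_k$;
\item (Efficiency) $\sum_k\Phi_k(v)=v(\one)-v(\zero)$;
\item (Symmetry) renaming the variables of $v$ renames the numbers $\Phi_k(v)$ in the same way.
\end{enumerate}
The \emph{shares of $\Phi$} are $\psi_{ij}(\x_j)=\Phi_i(u_j^{\x_j})$.
\end{definition}

Thus credit depends only on what the parts of the received bundle are worth. A rule that is defined on more functions can be restricted to $\V$, so the small domain only strengthens our lower bounds.

We use three consequences of the axioms throughout. First, $\Phi_k(v)=0$ if $v$ does not depend on $z_k$, by positivity for $v$ and $-v$. This is the null-player property. Second, $\Phi_k(\varphi(z_k))=\varphi(1)-\varphi(0)$, by efficiency. Third, positivity for $v'+v$ and $v'-v$ gives
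\begin{equation}\label{eq:compare}
|\partial_kv|\le\partial_kv'\quad\Longrightarrow\quad|\Phi_k(v)|\le\Phi_k(v').
\end{equation}

\begin{proposition}
For monotone utilities in $\V$, the shares of a value are share functions.
\end{proposition}
\begin{proof}
Efficiency is immediate. If $x_i=0$, then $u^{\x}$ does not depend on $z_i$, so the share of $i$ is zero. Now let $\x'$ be obtained from $\x$ by raising $x_i$ by $\eta$, and let $v=u^{\x'}-u^{\x}$. Then $v$ is non-decreasing in $z_i$, so the share of $i$ does not fall. For $k\ne i$ we have $|\partial_kv|=O(\eta)$, so the share of $k$ changes by $O(\eta)$ by~\eqref{eq:compare}. By efficiency, so does the share of $i$.
\end{proof}

The Shapley share comes from applying the Shapley value to the set function $S\mapsto v(\one_S)-v(\zero)$. The \emph{serial value} is
\[
\Phi^{\ser}_k(v)=\int_0^1\partial_kv(t\one)\,dt .
\]
It is efficient by the chain rule, and its shares are given by~\eqref{eq:serial}. Formula~\eqref{eq:serial} also defines share functions for every continuously differentiable utility.

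\subsection{Models of computation}

A utility is \emph{$L$-regular} if it lies in $\V$ or is continuously differentiable, $|\partial_ku|\le L$, and each $\partial_ku$ is $L$-Lipschitz in every variable other than $z_k$. We assume $L\ge1$ and $\eps\le1$.

In the \emph{explicit model}, utilities are written out as sums of products with rational data. In the \emph{query model}, an algorithm may ask for $u_j$ exactly, or for $\psi_{ij}$ up to an additive tolerance $\zeta$, at any bundle. It must succeed whatever the errors within that tolerance are.

\begin{definition}[Blind protocol]
A \emph{blind protocol} produces a finite sequence of exchanges $\zero=\x^0\le\x^1\le\cdots$ and outputs the last one. Its choice of $\x^{t+1}$, or its decision to stop, may depend on the utilities only through the restrictions of the $u_j$ to the boxes $[\zero,\x^t_j]$.
\end{definition}

This definition places no limit on computation, communication or the size of a step.

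\section{Decentralized Exchange under Serial Shares}\label{sec:protocol}

Share functions have the \emph{serial property} if
\begin{equation}\label{eq:property}
\psi_{ij}(\x_j)=\psi_{ij}(\x_j\wedge x_{ij}\one)\qquad\text{for all }i,j\text{ and }\x_j .
\end{equation}
In words, a donor's credit ignores whatever others give beyond her own fraction. The shares~\eqref{eq:serial} have this property.

\subsection{The protocol}

Algorithm~\ref{alg} has two parameters, a number of slices $N$ and a credit unit $\delta$. Each agent needs to know only her own level $t_j$, her own balance $b_j$, and the set $A$ of \emph{active} agents.

\begin{algorithm}[h]
\caption{Gradual release}\label{alg}
\begin{algorithmic}[1]
\State $\x\gets\zero$; $A\gets\N$; $t_j\gets0$ and $b_j\gets0$ for all $j$.
\While{$A\neq\emptyset$}
\State Any $j\in A$ with $b_j\ge-(n-|A|)\,\delta$ makes the next \emph{move}:
\State\quad $t_j\gets t_j+1/N$, and $x_{ij}\gets t_j$ for all $i\in A$.
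\State\quad $j$ announces credits $c_i\ge0$ for $i\in A$, which add up to her gain in utility.
\State\quad $b_i\gets b_i+c_i$ for all $i\in A$; then $b_j\gets b_j-\sum_{i\in A}c_i$.
\State\quad If $t_j=1$, then $j$ leaves $A$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ledger}
Suppose that no move raises the mover's utility by more than $\delta$. Then, however the movers are chosen, Algorithm~\ref{alg} ends after $nN$ moves at an exactly core-stable exchange, and $|b_i|\le n^2\delta$ for all $i$ after every move.
\end{lemma}
\begin{proof}
Let phase $d$ be the period in which exactly $d$ agents have left. We claim that all balances are at least $-d\delta$ when phase $d$ starts. This holds for $d=0$. During phase $d$, a balance falls only when its owner moves. It is then at least $-d\delta$, and it falls by at most $\delta$. So all balances stay at least $-(d+1)\delta$, which proves the claim for $d+1$.

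A move only transfers credit among active agents. Hence the average active balance stays at least $-d\delta$ throughout phase $d$, and some agent is always allowed to move. Each agent moves exactly $N$ times. The balances add up to zero and are at least $-n\delta$, so they are at most $n^2\delta$.

Finally, let $S$ be a coalition and let $j$ be its first member to leave. All of $S$ is active during the last move of $j$. So $\x_j\ge\one_S$, and $u_j(\x_j)\ge u_j(\one_S)$.
\end{proof}

It remains to choose the credits so that balances track surpluses. The serial property makes this possible, because it guarantees that agents who have left are never affected again.

\begin{lemma}\label{lem:move}
Under the serial property, a move of $j$ does not change $\psi_{ij}$ for $i\notin A$, and does not decrease $\psi_{ij}$ for $i\in A$.
\end{lemma}
\begin{proof}
Let $t$ be the level of $j$ before the move, and let $\x_j$ and $\x'_j$ be her bundles before and after it. We have $x_{ij}=t$ for $i\in A$ and $x_{ij}\le t$ for $i\notin A$. Hence $\x'_j\wedge t\one=\x_j$. For $i\notin A$, the claim follows from~\eqref{eq:property}. For $i\in A$, let $\x''_j$ be $\x'_j$ with coordinate $i$ reset to $t$. Monotonicity and~\eqref{eq:property} give $\psi_{ij}(\x'_j)\ge\psi_{ij}(\x''_j)=\psi_{ij}(\x_j)$.
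\end{proof}

\begin{theorem}\label{thm:protocol}
In each of the following cases, Algorithm~\ref{alg} ends at an exactly core-stable exchange, and the exchange is $\eps$-reciprocal after every move.
\begin{enumerate}[label=(\alph*)]
\item The utilities are continuous and monotone, the shares have the serial property, $\delta=\eps/n^2$, $N$ is large enough, and $c_i$ is the increase in $\psi_{ij}$.
\item The utilities are monotone and $L$-regular, the shares are~\eqref{eq:serial}, $N=\lceil3n^3L/\eps\rceil$, and $\delta=nL/N$. The mover adds the new slices to her bundle one at a time, and $c_i$ is the gain in utility that she observes on adding the slice of $i$.
\end{enumerate}
In case (b) the protocol is blind and makes $O(n^5L/\eps)$ utility evaluations.
\end{theorem}
\begin{proof}
(a) By uniform continuity, every move gains at most $\delta$ once $N$ is large. By Lemma~\ref{lem:move} and efficiency, the credits are non-negative and add up to the gain. Moreover $b_i=\Delta_i(\x)$ at all times. Now apply Lemma~\ref{lem:ledger}.

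(b) The credits are non-negative and add up to the gain, which is at most $nL/N=\delta$. Consider a move of $j$ from level $t$, and a donor $i\in A$. Both $c_i$ and the increase in $\psi_{ij}$ are integrals of $\partial_iu_j$ as $z_i$ runs over $[t,t+1/N]$. The two integrands are evaluated at points that differ by at most $1/N$ in each other coordinate. So the two quantities differ by at most $nL/N^2$. For $i\notin A$, no credit is announced and $\psi_{ij}$ does not change.

Summing over the moves of $j$, the total credit from $j$ to $i$ is always within $nL/N$ of $\psi_{ij}$. Therefore
\[
|\Delta_i(\x)|\le|b_i|+2n^2L/N\le3n^3L/N\le\eps .
\]
There are $nN$ moves. Each evaluates $u_j$ at most $n$ times, on bundles that $j$ holds, and uses $O(n)$ arithmetic operations.
\end{proof}

This proves Theorem~\ref{thm:main}(1).

\subsection{An exactly reciprocal path to the core}

\begin{corollary}
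For continuous monotone utilities and shares with the serial property, there is a continuous non-decreasing path of exactly reciprocal exchanges from $\zero$ to an exactly core-stable exchange.
\end{corollary}
\begin{proof}
Run case (a) with $\eps=1/m$ and interpolate every move linearly. The bounds of Lemmas~\ref{lem:ledger} and~\ref{lem:move} also hold after part of a move, so every point of this path is $1/m$-reciprocal. Parametrize the path over $[0,1]$ in proportion to $\sum_{i,j}x_{ij}$. It is then $n^2$-Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence of these paths converges uniformly as $m\to\infty$. The limit is non-decreasing. By continuity all its points are reciprocal, and its endpoint is core-stable.
\end{proof}

\section{Values That Are Not Serial}

From now on, $\Phi$ is a fixed value different from $\Phi^{\ser}$. Constants may depend on $\Phi$.

\subsection{Every other value has an inversion}

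\begin{lemma}\label{lem:inversion}
There are rational numbers $0<r<h<1$ such that
\[
p_0:=\Phi_1\big(\min(z_1,r)\,(z_2-h)^+\big)>0 .
\]
\end{lemma}
\begin{proof}
These numbers are non-negative by positivity. We assume that they all vanish, and show that $\Phi=\Phi^{\ser}$. Fix an integer $N$ and put $t_s=s/N$. For $1\le s\le N$, let $e_s(t)=\min(t,t_s)-\min(t,t_{s-1})$. We claim that, for $a\neq k$,
\begin{equation}\label{eq:ahead}
\Phi_k\big(e_s(z_k)(z_a-t_{s+1})^+\big)=0
\qquad\text{and}\qquad
\Phi_k\big(e_s(z_k)(t_{s-2}-z_a)^+\big)=0 .
\end{equation}
The first function is zero if $t_{s+1}\ge1$. Otherwise, apply~\eqref{eq:compare} with $v'=\min(z_k,t_s)(z_a-t_{s+1})^+$.

Call the second function $H$. It is zero if $s\le2$, so let $s\ge3$. Since $H(\zero)=H(\one)=0$, efficiency gives $\Phi_k(H)=-\Phi_a(H)$. Moreover,
\[
|\partial_aH|\le\partial_a\big[\min(z_a,t_{s-2})(z_k-t_{s-1})^+\big].
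\]
So $\Phi_a(H)=0$ by~\eqref{eq:compare} and our assumption. This proves~\eqref{eq:ahead}.

Now let $v\in\V$ depend on the variables in $S$, and let $k\in S$. The function $\bar v(\z)=\int_0^{z_k}\partial_kv(t\one)\,dt$ lies in $\V$ and depends only on $z_k$. Hence $\Phi_k(\bar v)=\Phi_k^{\ser}(v)$. There is a constant $c$, depending only on $v$, with
\[
|\partial_k(v-\bar v)|\le c\sum_{a\in S\setminus\{k\}}|z_a-z_k| .
\]
If $z_k\in(t_{s-1},t_s)$, then $|z_a-z_k|\le\frac2N+(z_a-t_{s+1})^++(t_{s-2}-z_a)^+$. So~\eqref{eq:compare} applies to $v-\bar v$ with
\[
v'=c\sum_{a\in S\setminus\{k\}}\sum_{s=1}^Ne_s(z_k)\Big[\tfrac2N+(z_a-t_{s+1})^++(t_{s-2}-z_a)^+\Big].
\]
By~\eqref{eq:ahead}, $\Phi_k(v')\le2c|S|/N$. Letting $N\to\infty$ gives $\Phi_k(v)=\Phi^{\ser}_k(v)$.
\end{proof}

We fix such $r$ and $h$ for the rest of the paper.

\subsection{No blind protocol exists}

A blind protocol must reward donors as it goes, since all further data may turn out to be worthless. An inversion allows later data to cancel credit that has already been rewarded.

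\begin{theorem}\label{thm:blind}
There is an $\eps>0$ such that no deterministic blind protocol finds an $\eps$-solution for all three-agent instances with monotone, submodular, $1$-regular utilities in $\V$.
\end{theorem}
\begin{proof}
We use utilities with values in $[0,2]$; halving them and $\eps$ gives the statement. Let $0<\eps<\min\{p_0/6,\,(h-r)/2,\,1-h\}$, and suppose that a correct protocol exists. The agents are $0,1,2$. In the instance $I$,
\[
u_0(\z)=z_1+z_2,\qquad u_1(\z)=u_2(\z)=2z_0 .
\]
Let $\x^0,\x^1,\dots$ be the run on $I$.

\emph{Step 1: agent $0$ must receive almost everything.} Consider any instance with these $u_1$ and $u_2$ in which $u_0$ is $1$-Lipschitz in each variable. In an $\eps$-solution, agents $1$ and $2$ each have credit at most $1$, and hence utility at most $1+\eps<2-\eps$. The grand coalition does not block, so
\begin{equation}\label{eq:almostall}
u_0(\x_0)\ge u_0(\one)-\eps .
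\end{equation}
In particular, the run on $I$ ends with $x_{10}>h$ and $x_{20}>h$. Let $t\ge1$ be the first time at which both inequalities hold. After renaming agents $1$ and $2$ if necessary, $x_{20}^{t-1}\le h$. Put $a=x_{10}^{t-1}$.

\emph{Step 2: every exchange in the run is $\eps$-reciprocal.} Truncate all utilities of $I$ at $\x^s$. The protocol still reaches $\x^s$, and no surplus changes afterwards. So $\x^s$ is $\eps$-reciprocal in $I$. Taking $s=t-1$ and $s=t$ gives
\begin{equation}\label{eq:paid}
2x_{01}^{t-1}\ge a-\eps\qquad\text{and}\qquad x_{10}^t-2x_{01}^t\le\eps .
\end{equation}

\emph{Step 3: $a\ge r$.} Truncate all utilities of $I$ at $\x^t$, and in addition truncate $u_0$ at $z_1=a$. This instance agrees with $I$ on the bundles held at time $t-1$, so the protocol reaches $\x^t$. From then on, the surplus of agent $1$ is $a-2x_{01}^t$, which must be at least $-\eps$. With~\eqref{eq:paid}, this gives $a\ge x_{10}^t-2\eps>h-2\eps>r$.

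\emph{Step 4: the credit of agent $1$ is revised.} In $I$, replace $u_0$ by
\[
u_0'(\z)=\min(z_1,a)+z_2-\tfrac12\min(z_1,r)(z_2-h)^+ .
\]
This function is submodular. Since $a\ge r$, it satisfies $0\le\partial_1u_0'\le1$ and $\frac12\le\partial_2u'_0\le1$. It agrees with $u_0$ on $[\zero,\x_0^{t-1}]$. So the protocol reaches $\x^{t-1}$, and ends at some $\x\ge\x^{t-1}$.

By~\eqref{eq:almostall}, $x_{20}\ge1-2\eps$. Truncating at $x_{20}$ therefore lowers $(z_2-h)^+$ by at most $2\eps$. By~\eqref{eq:compare}, the credit of agent $1$ is at most $a-p_0/2+\eps$. By~\eqref{eq:paid}, her utility is at least $a-\eps$. Her surplus is thus at most $-p_0/2+2\eps<-\eps$, a contradiction.
\end{proof}

\section{Computational Lower Bounds}

We build star economies that simulate circuits. There is a \emph{hub}, agent $0$, who values the data of the \emph{leaves}. Each leaf values only the data of the hub. In this section we write $x_k$ for $x_{k0}$. The \emph{share of leaf $k$ in a term $T$} of the hub's utility is $\Phi_k(T^{\x_0})$. We scale the utilities into $[0,1]$ only at the end.

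\subsection{Links}

The \emph{ramp} on an interval is the continuous function that equals $0$ before the interval, equals $1$ after it, and is linear on it. Let $\beta$ be the ramp on $[0,r]$. Divide $[r,h]$ into four equal intervals, and let $\sigma,\omega,w,\tau$ be their ramps, from left to right. We write $\beta_k$ for $\beta(z_k)$, and similarly for the others.

A leaf $k$ is in \emph{state} $0$ if $\omega(x_k)=0$, in state $1$ if $w(x_k)=1$, and in state $\bot$ otherwise. Note that $\sigma(x_k)<1$ implies state $0$, and $\tau(x_k)>0$ implies state $1$.

\begin{lemma}\label{lem:alpha}
For distinct $a,k,m$, we have $\alpha:=\Phi_k\big(w_a\beta_k(1-\beta_m)\big)>0$.
\end{lemma}
\begin{proof}
Since $w(t)\ge(t-h)^+$, Lemma~\ref{lem:inversion} and~\eqref{eq:compare} give $p:=\Phi_k(w_a\beta_k)>0$. For $Y\in\V$ not depending on $z_a$, let $E(Y)=\Phi_a(w_aY)$. The functional $E$ is linear, $E(1)=1$, and $E(Y)\ge0$ if $Y\ge0$.

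Put $X_k=1-\beta_k$. By efficiency, $E(X_k)=1-\Phi_a(w_a\beta_k)=p$. By symmetry, $q:=E(X_kX_m)$ is the same for all distinct $k,m\neq a$. Also $E(X_k^2)\le1$. Summing over any $s$ indices other than $a$, we get
\[
0\le E\Big(\big(\textstyle\sum_kX_k-ps\big)^2\Big)\le s+s(s-1)q-p^2s^2 .
\]
Letting $s\to\infty$ gives $q\ge p^2$.

The function $w_aX_kX_m$ vanishes at $\zero$ and at $\one$. By efficiency and symmetry, $\Phi_k(w_aX_kX_m)=-q/2$. Finally, $w_a\beta_kX_m=w_aX_m-w_aX_kX_m$, and $w_aX_m$ does not depend on $z_k$. Hence $\alpha=q/2>0$.
\end{proof}

A \emph{simple link} has a \emph{source} $a$, a \emph{plus receiver} $k$ and a \emph{minus receiver} $m$, which are distinct leaves. It is the term
\[
T=w_a\beta_k(1-\beta_m)+\beta_m .
\]
This term is monotone and vanishes at $\zero$, and $T(\one)=1$. Let $g=\Phi_a(T)$ and $\kappa=g+\alpha$. Since $\Phi_m(T)\ge0$, we have $0\le g<\kappa\le1$.

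\begin{lemma}\label{lem:simple}
There are functions $O:[0,1]\to[0,g]$ and $P:[0,1]\to[0,\alpha]$ with the following property. Whenever $x_k,x_m\ge r$, the shares of $a$, $k$ and $m$ in $T$ are
\[
O(x_a),\qquad P(x_a),\qquad 1-O(x_a)-P(x_a).
\]
The pair $(O(x_a),P(x_a))$ equals $(0,0)$ if $a$ is in state $0$, and $(g,\alpha)$ if $a$ is in state $1$.
\end{lemma}
\begin{proof}
For $x_k,x_m\ge r$, the truncation of $T$ is $w(\min(z_a,x_a))\beta_k(1-\beta_m)+\beta_m$, which is determined by $x_a$. Its derivatives in $z_a$ and $z_k$ lie between $0$ and those of $T$, so the bounds follow from positivity. The share of $m$ follows from efficiency. The truncation equals $\beta_m$ in state $0$, and $T$ in state $1$.
\end{proof}

So a source that switches on earns $g$ and takes $g+\alpha$ from the minus receiver. This is our amplifier.

For the query lower bound we need a second kind of link. Let $F:\{0,1\}^\nu\to\{0,1\}$ be arbitrary, and let $\rho=\lceil\ln(2\nu)/\alpha\rceil$. The sources of an \emph{oracle link} form disjoint groups $A_{i,c}$ of size $\rho$, for $i\in[\nu]$ and $c\in\{0,1\}$. The link has two further leaves, a plus receiver $k$ and a minus receiver $m$. Define
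\[
Z_{i,c}=\Big(1-\prod_{a\in A_{i,c}}(1-w_a)\Big)\prod_{a\in A_{i,1-c}}(1-\omega_a),
\qquad
W=\sum_{b\,:\,F(b)=0}\ \prod_{i=1}^\nu Z_{i,b_i}.
\]
The oracle link is the term
\[
T=W\beta_k(1-\beta_m)+\beta_m+\sum_{a\text{ a source}}\omega_a .
\]
The sources \emph{encode} $b\in\{0,1\}^\nu$ if, for every $i$, all of $A_{i,b_i}$ is in state $1$ and all of $A_{i,1-b_i}$ is in state $0$.

\begin{lemma}\label{lem:oracle}
An oracle link has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item At every point, at most one $b$ has $\prod_iZ_{i,b_i}\neq0$.
\item $T$ is monotone. The share of a source lies in $[0,2]$, and is $0$ if she is in state $0$.
\item Suppose that $x_k,x_m\ge r$ and that the sources encode $b$. Then the share of $k$ is $0$ if $F(b)=1$, and at least $\alpha/4$ if $F(b)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $Z_{i,c}\ne0$, then $w_a>0$ for some $a\in A_{i,c}$. Then $\omega_a=1$, and so $Z_{i,1-c}=0$.

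(ii) By (i), $0\le W\le1$, so $T$ is non-decreasing in $z_k$ and $z_m$. Let $a\in A_{i,c}$ and fix all other variables. By the argument for (i), $W=c_0Z_{i,0}+c_1Z_{i,1}$ with constants $c_0,c_1\in[0,1]$. We have $0\le\partial_aZ_{i,c}\le w'(z_a)$ and $-\omega'(z_a)\le\partial_aZ_{i,1-c}\le0$. Hence $0\le\partial_aT\le w'(z_a)+\omega'(z_a)$, and the share of $a$ lies in $[0,2]$. In state $0$, the truncation does not depend on $z_a$.

(iii) If $F(b)=1$, the truncation of $W$ is $0$. If $F(b)=0$, it is
\[
\Gamma=\prod_i\Big(1-\prod_{a\in A_{i,b_i}}(1-w_a)\Big).
\]
For $Y$ not depending on $z_k$ or $z_m$, let $E'(Y)=\Phi_k(\beta_k(1-\beta_m)Y)$. We must show that $E'(\Gamma)\ge\alpha/4$. The functional $E'$ is non-negative on non-negative functions. Symmetry and efficiency give $E'(1)=1-\Phi_k(\beta_k\beta_m)=\frac12$, and $E'(w_a)=\alpha$ by definition.

Let $A^*=\bigcup_iA_{i,b_i}$. For $J\subseteq A^*$, put
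\[
\pi(J)=E'\Big(\prod_{a\in J}w_a\prod_{a\in A^*\setminus J}(1-w_a)\Big)\ge0 .
\]
By symmetry, $\pi(J)$ depends only on $|J|$. We have $\sum_J\pi(J)=\frac12$ and $\sum_J\pi(J)\,|J|/|A^*|=\alpha$. So the sets with $|J|\ge\alpha|A^*|$ have total mass at least $\alpha/2$. A uniformly random set of any such size misses a given group with probability at most $(1-\alpha)^\rho\le1/(2\nu)$. It therefore meets all $\nu$ groups with probability at least $\frac12$. Since $E'(\Gamma)$ is the total mass of the sets that meet all groups, $E'(\Gamma)\ge\alpha/4$.
\end{proof}

In both kinds of link, $0\le\partial_kT\le\beta'(z_k)$ and $0\le\partial_mT\le\beta'(z_m)$. So the share of a receiver lies in $[0,1]$ at every bundle.

\subsection{Leaves act as threshold units}

Suppose we are given a set of leaves, an \emph{offset} $\theta_k$ for each leaf, and links $T$ with weights $\lambda_T>0$. Let $M_k$ be the total weight of the links in which $k$ is the minus receiver. Put
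\[
C=1+\max_k|\theta_k|+\sum_T\lambda_T,\qquad B_k=C+M_k+\theta_k,\qquad\Lambda=1+\sum_kB_k .
\]
The \emph{star economy} has the utilities
\[
u_0(\z)=\sum_T\lambda_TT(\z)+\sum_k(C\sigma_k+\Lambda\tau_k),\qquad u_k(\z)=B_kz_0\quad\text{for each leaf }k .
\]
Given an exchange, let $\operatorname{sh}_k(T)$ be the share of $k$ in $T$. The \emph{drive} of $k$ is
\[
D_k=\sum_{T:\ k\text{ is minus receiver}}\lambda_T\big(1-\operatorname{sh}_k(T)\big)\ -\sum_{T:\ k\text{ is plus receiver}}\lambda_T\operatorname{sh}_k(T).
\]
The \emph{load} $G_k$ is $g$ times the total weight of the simple links with source $k$, plus twice the total weight of the oracle links in which $k$ is a source.

\begin{lemma}\label{lem:star}
In a $\frac14$-solution of the star economy, every leaf $k$ has $x_k>r$. It is in state $0$ if $\theta_k+D_k\le-1$, and in state $1$ if $\theta_k+D_k\ge G_k+1$.
\end{lemma}
\begin{proof}
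The hub has credit at most $\sum_kB_k=\Lambda-1$, and hence utility at most $\Lambda-\frac34$. In the coalition $\{0,k\}$ she would get at least $\Lambda$. So leaf $k$ has utility at least $B_k-\frac14$. Her utility is also at most $B_k$, so reciprocity gives $|\psi_{k0}-B_k|\le\frac12$.

Let $O_k\ge0$ be the weighted sum of the shares of $k$ in the links in which she is a source. By linearity, $\psi_{k0}=C\sigma(x_k)+\Lambda\tau(x_k)+O_k+M_k-D_k$. Therefore
\begin{equation}\label{eq:leaf}
\Big|\,C(\sigma(x_k)-1)+\Lambda\tau(x_k)+O_k-(\theta_k+D_k)\,\Big|\le\tfrac12 .
\end{equation}
If $x_k\le r$, then $\sigma(x_k)=\tau(x_k)=O_k=0$. This contradicts~\eqref{eq:leaf}, because $|\theta_k+D_k|\le C-1$. So $x_k>r$ for all leaves, and Lemmas~\ref{lem:simple} and~\ref{lem:oracle} give $O_k\le G_k$.

If $\theta_k+D_k\le-1$, then~\eqref{eq:leaf} forces $\sigma(x_k)<1$. If $\theta_k+D_k\ge G_k+1$, it forces $\tau(x_k)>0$.
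\end{proof}

\subsection{Simulating networks}

A \emph{network} is a directed graph, possibly with cycles. A \emph{solution} gives each node $v$ a state $s_v\in\{0,1,\bot\}$ and a signal $y_v\in[0,1]$, such that $y_v=s_v$ whenever $s_v\ne\bot$. Each node has one of three types, and imposes the corresponding constraint.
\begin{itemize}
\item A \emph{sum node} $v$ has positive integer weights $a_{uv}$ on its inputs and a positive integer threshold $t_v$. If $\sum_ua_{uv}y_u\ge t_v+1$, then $s_v=1$. If $\sum_ua_{uv}y_u\le t_v-1$, then $s_v=0$.
\item A \emph{not node} $v$ has one input $u$. If $s_u\neq\bot$, then $s_v=1-s_u$.
\item An \emph{oracle node} $v$ has inputs $u_1,\dots,u_\nu$ and a Boolean function $F_v$. If no input has state $\bot$, then $s_v=F_v(s_{u_1},\dots,s_{u_\nu})$.
\end{itemize}
The \emph{size} of a network is its number of nodes and edges, plus the sum of its weights and thresholds.

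\begin{lemma}\label{lem:network}
For every network there is a star economy with monotone $O(1)$-regular utilities in $\V$, with values in $[0,1]$, and an $\eps>0$, such that every $\eps$-solution of the economy determines a solution of the network. Both $n$ and $1/\eps$ are polynomial in the size of the network.
\end{lemma}
\begin{proof}
For each input $u_i$ of each oracle node, we first add two groups of $\rho$ nodes to the network. The group $A_{i,1}$ consists of sum nodes with the single input $u_i$, weight $2$ and threshold $1$. The group $A_{i,0}$ consists of not nodes with input $u_i$. If no $s_{u_i}$ is $\bot$, then these groups encode $(s_{u_1},\dots,s_{u_\nu})$.

Fix an integer $Q\ge2/\alpha$ and let $K=4Q(Q+1)$. Then $K\kappa\ge K\alpha\ge8Q+8$. Each node $v$ is represented by a chain of leaves $v_0,\dots,v_\ell$, where $\ell\ge1$ is chosen below. There is one more leaf, the \emph{sink}, with offset $0$. Whenever we name only one receiver of a link, the other receiver is the sink.

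\emph{Gates.} We add the following links and offsets.
\begin{itemize}
\item For a sum node $v$ and each input $u$, add a simple link with source $u_\ell$, minus receiver $v_0$ and weight $Ka_{uv}$. Set $\theta_{v_0}=-\lfloor K\kappa t_v\rfloor$.
\item For a not node $v$ with input $u$, add a simple link with source $u_\ell$, plus receiver $v_0$ and weight $K$. Set $\theta_{v_0}=2Q+1$.
\item For an oracle node $v$, add an oracle link for $F_v$ with plus receiver $v_0$ and weight $K$. Its sources are the last leaves of the nodes in its groups. Set $\theta_{v_0}=2Q+1$.
\end{itemize}

\emph{Chains.} Let $H$ be the total weight of these gate links. Put $\lambda_i=2Q(1+1/Q)^i$, and let $\ell\ge1$ be the least integer with $\lambda_{\ell-1}\ge Q(H+1)$. Thus $\ell=O(\log H)$ and $\lambda_{\ell-1}=O(H)$. For each node $v$ and each $1\le i\le\ell$, add a simple link with source $v_{i-1}$, minus receiver $v_i$ and weight $\lambda_{i-1}$. Set $\theta_{v_i}=-1$.

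Consider a $\frac14$-solution of the resulting star economy. Let $s_v$ be the state of $v_\ell$, and let $y_v=(O(x_{v_\ell})+P(x_{v_\ell}))/\kappa$. By Lemma~\ref{lem:simple}, $y_v\in[0,1]$, and $y_v=s_v$ when $s_v\neq\bot$. We verify the constraints using Lemma~\ref{lem:star}.

\emph{Chains preserve the states $0$ and $1$.} If $v_{i-1}$ is in state $0$, then $D_{v_i}=0$, so $v_i$ is in state $0$. If $v_{i-1}$ is in state $1$, then $D_{v_i}=\lambda_{i-1}(g+\alpha)$, and we need $D_{v_i}\ge G_{v_i}+2$. For $i<\ell$ we have $G_{v_i}=g\lambda_i\le\lambda_{i-1}(g+1/Q)$, and so
\[
D_{v_i}-G_{v_i}\ge\lambda_{i-1}(\alpha-1/Q)\ge\lambda_0/Q=2 .
\]
For $i=\ell$ we have $G_{v_\ell}\le2H$ and $D_{v_\ell}\ge\lambda_{\ell-1}\alpha\ge2H+2$. In both cases $v_i$ is in state $1$.

\emph{Gates set the first leaf correctly.} Note that $G_{v_0}\le\lambda_0=2Q$.

For a sum node, $D_{v_0}=K\kappa\sum_ua_{uv}y_u$. If the sum is at least $t_v+1$, then $\theta_{v_0}+D_{v_0}\ge K\kappa\ge2Q+1$, so $v_0$ is in state $1$. If the sum is at most $t_v-1$, then $\theta_{v_0}+D_{v_0}\le1-K\kappa\le-1$, so $v_0$ is in state $0$.

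For a not node or an oracle node, suppose that no input has state $\bot$. If the required output is $1$, then $D_{v_0}=0$ by Lemma~\ref{lem:simple} or Lemma~\ref{lem:oracle}, so $v_0$ is in state $1$. If the required output is $0$, then $D_{v_0}\le-K\alpha/4\le-2Q-2$, so $v_0$ is in state $0$.

\emph{Scaling.} Divide all utilities by $U=u_0(\one)$, and let $\eps=1/(4U)$. The number $U$ is polynomial in the size of the network, and $U\ge B_k$ for every $k$. The first and mixed second derivatives of each link and each ramp are bounded by a constant. For oracle links this holds because at most four summands of $W$ contribute to any such derivative at a given point. The coefficients of all terms of $u_0$ add up to at most $U$. So the scaled utilities are $O(1)$-regular.
\end{proof}

\subsection{PPAD-hardness}

An instance of \emph{Pure-Circuit} has a set of nodes, each of which is the output of exactly one gate. A solution assigns $0$, $1$ or $\bot$ to each node, subject to the following constraints.
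\begin{itemize}[nosep]
\item A \textsc{Nor} gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$.
\item A \textsc{Purify} gate has one input and two outputs. At least one output is not $\bot$. If the input is not $\bot$, then both outputs equal it.
\end{itemize}
Finding a solution is PPAD-complete~\cite{DFHM}.

\begin{theorem}\label{thm:ppad}
In the explicit model, finding an $\eps$-solution is PPAD-hard for constant $L$ and $\eps=1/\poly(n)$. This holds even if one agent's utility is a sum of terms with at most three variables each, and all other utilities are linear.
\end{theorem}
\begin{proof}
Replace each \textsc{Nor} gate by a sum node with weights $2,2$ and threshold $1$, followed by a not node. Replace a \textsc{Purify} gate with input $u$ by two sum nodes with input $u$ and weight $4$, whose thresholds are $1$ and $3$. If $y_u\ge\frac12$, the first of these nodes has state $1$. If $y_u\le\frac12$, the second has state $0$. If $s_u\ne\bot$, both have state $s_u$. So the states in any solution of the network solve the Pure-Circuit instance.

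The network has linear size and no oracle nodes. We apply Lemma~\ref{lem:network}. The construction depends on $\Phi$ only through the rational constants $r$, $h$, $Q$, $\lfloor K\kappa\rfloor$ and $\lfloor3K\kappa\rfloor$, so it runs in polynomial time. The states are read off by comparing each $x_{v_\ell}$ with two rational constants.
\end{proof}

\subsection{An unconditional query lower bound}

We use the following theorem of Babichenko~\cite{Bab}. There are constants $c_1,c_2>0$ for which the following task requires $2^{\Omega(d)}$ queries from any randomized algorithm that succeeds with probability at least $\frac12$. The algorithm has query access to a map $f:[0,1]^d\to[0,1]^d$ that is $c_1$-Lipschitz in the maximum norm. It must find a point $\xi$ with $\|f(\xi)-\xi\|_\infty\le c_2$.

\begin{theorem}\label{thm:query}
There are a constant $L$ and an $\eps=1/\poly(n)$ such that, for infinitely many $n$, the following holds. Every randomized algorithm that finds an $\eps$-solution with probability at least $\frac23$, on all instances with monotone $L$-regular utilities in $\V$, makes at least $2^{n^{1/4}}$ queries. This holds even for the tolerance $\zeta=2^{-n^{1/4}}$.
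\end{theorem}
\begin{proof}
Given $f$, let $R=\lceil(c_1+1)/c_2\rceil$ and $S=2d+2$. We build a network with the following nodes, for $i\in[d]$, $m\in[R]$ and $s\in[S]$.
\begin{itemize}
\item The \emph{comparator} $e_{i,m,s}$ is a sum node with the single input $v_i$, weight $2RS$, and threshold $2j-1$, where $j=(m-1)S+s$.
\item The oracle node $o_{i,s}$ has the $dR$ comparators with last index $s$ as its inputs. Their states define a point $\xi^s$, where $R\xi^s_{i'}$ is the number of $m$ for which $e_{i',m,s}$ has state $1$. The node outputs $1$ if and only if $f_i(\xi^s)>\xi^s_i$.
\item The sum node $v_i$ has the inputs $o_{i,1},\dots,o_{i,S}$, each with weight $1$, and threshold $d+1$.
\end{itemize}

\emph{A solution gives an approximate fixed point.} Put $\xi_i=y_{v_i}$. A comparator can have state $\bot$ only if $2RS\xi_i\in(2j-2,2j)$. These intervals are disjoint, so for each $i$ at most one comparator has state $\bot$. Call $s$ \emph{good} if no comparator with last index $s$ has state $\bot$. At most $d$ indices are not good.

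The comparator $e_{i,m,s}$ has state $1$ if $m\le R\xi_i$, and state $0$ if $m-1\ge R\xi_i$. Hence $\|\xi^s-\xi\|_\infty\le1/R$ for every good $s$. It follows that $f_i(\xi^s)-\xi_i^s$ is within $(c_1+1)/R\le c_2$ of $f_i(\xi)-\xi_i$.

Suppose that $f_i(\xi)-\xi_i>c_2$. Then $o_{i,s}$ has state $1$ for at least $d+2$ indices $s$. So $\xi_i=1$, which is impossible because $f_i\le1$. Suppose that $f_i(\xi)-\xi_i<-c_2$. Then the input signals of $v_i$ add up to at most $d$. So $\xi_i=0$, which is impossible because $f_i\ge0$. Therefore $\|f(\xi)-\xi\|_\infty\le c_2$.

Apply Lemma~\ref{lem:network} to this network. There are $O(d^2)$ oracle nodes, each with $O(d\log d)$ nodes in its groups, and $\ell=O(\log d)$. So $d\le n=O(d^3\log^2d)$, and $1/\eps=\poly(n)$. The economy depends on $f$ only through the bits $F_v(b)$, and each of these costs one query to $f$. Computing $\xi$ from an exchange needs no query.

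\emph{Simulating the queries.} By Lemma~\ref{lem:oracle}(i), a utility query can be answered with one query to $f$ for each oracle node. By linearity, a share at a given bundle has the form
\[
\gamma_0+\sum_{v,b}\gamma_{v,b}\,\big(1-F_v(b)\big),
\]
where the coefficients do not depend on $f$.

We claim that $\sum_{v,b}|\gamma_{v,b}|\le2$. Fix an oracle link and arbitrary signs $\chi_b\in\{-1,1\}$, and consider the function
\[
\sum_b\chi_b\,\beta_k(1-\beta_m)\prod_iZ_{i,b_i}.
\]
As in the proof of Lemma~\ref{lem:oracle}(ii), its derivative is at most $w'+\omega'$ in absolute value for a source, and at most $\beta'$ for a receiver. The same holds after truncation. By~\eqref{eq:compare}, every share in this function is at most $2$ in absolute value. Choosing each $\chi_b$ to be the sign of $\gamma_{v,b}$ gives $\sum_b|\gamma_{v,b}|\le2K/U$. There are at most $U/K$ oracle links, which proves the claim.

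Now suppose that an algorithm makes at most $q\le2^{n^{1/4}}$ queries. We answer a share query by sampling $O(\zeta^{-2}\log(20q))$ pairs $(v,b)$ with probabilities proportional to $|\gamma_{v,b}|$. By Hoeffding's inequality, the estimate is within $\zeta$ of the share, except with probability $1/(10q)$. We thus find an approximate fixed point of $f$ with probability at least $\frac23-\frac1{10}>\frac12$. The number of queries to $f$ is $2^{O(n^{1/4})}=2^{o(d)}$, a contradiction for large $d$.
\end{proof}

Theorems~\ref{thm:blind}, \ref{thm:ppad} and~\ref{thm:query} prove Theorem~\ref{thm:main}(2).

\section{Discussion}

Among values, polynomial time (unless all of PPAD can be solved in polynomial time), polynomial query complexity and the existence of a blind protocol all single out the serial rule. A designer who adopts it needs no assumption on how datasets interact, and no server. Several questions remain.

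\paragraph{Rules Outside the Classification.} The dichotomy assumes linearity and symmetry, and that credit depends only on the truncated utility. It therefore says nothing about the proportional share of~\cite{BGIKMS}, or about rules that favor some donors over others. It would be interesting to classify these as well.

\paragraph{Accuracy and Restricted Utilities.} Theorems~\ref{thm:ppad} and~\ref{thm:query} use inverse-polynomial accuracy. Their instances mix substitutes and complements, and Theorem~\ref{thm:query} does not cover exact share oracles. We do not know whether every non-serial value is hard at constant accuracy, nor which values are tractable on supermodular utilities.

\paragraph{Incentives.} Algorithm~\ref{alg} trusts each agent to report the credit that she owes, just as the model of~\cite{ACGM} trusts the server to evaluate utilities. Finding a way for donors to audit these reports is a natural next step.

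\end{document}
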